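# Sets of bounded diameter in the cube: an inverse theorem, the overflow conjecture, and stability of the Complete Intersection Theorem for all $t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a dimension-free inverse theorem for Kleitman's isodiametric inequality and Harper's concentration inequality. In particular, every set of diameter $2d<n$ in $\{0,1\}^n$ has a centre beyond whose ball of radius $d$ it decays geometrically. We use this to prove the conjecture of Frankl and Wang on the diametral overflow. We also prove that the Ahlswede–Khachatrian theorem is stable uniformly in $t$, even when $t$ is linear in $n$.

## 1. Introduction

Identify $Q_n=\{0,1\}^n$ with the power set of $[n]$. Write $|x-y|$ for Hamming distance, $\bar x$ for the antipode of $x$, $B(a,r)$ for a ball, $N_r(S)=\bigcup_{a\in S}B(a,r)$, and $b(r)=\sum_{i\le r}\binom ni$. A *double ball* of radius $d$ is a set $N_d(\{a,a'\})$ with $a,a'$ adjacent.

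Katona [15] proved that if any two members of a family have union of size at most $2d<n$, then it has at most $b(d)$ members. Kleitman [17] extended the bound to all sets of diameter at most $2d$. For odd diameter, double balls are extremal.

A family of $k$-sets is $t$-intersecting exactly when its diameter is at most $2(k-t)$. The Complete Intersection Theorem [1] says that its maximum size $\mathrm{AK}(n,k,t)$ is attained by a *Frankl family*
$$\Big\{x\in\tbinom{[n]}k:|x\cap a|\ge t+r\Big\}=\tbinom{[n]}k\cap B(a,k-t),\qquad |a|=t+2r.$$

We ask how much of a set of diameter $2d$ can lie outside the best ball of radius $d$. In Katona's problem the centre is given in advance. In the other two problems the main difficulty is to find it.

### Previous results

**Overflow.** Frankl and Wang [9] proved that a $2d$-union family has at most $\binom{n-2}{d-1}$ members outside $B(\emptyset,d)$ when $n\ge6d$, together with an odd analogue. By complementation, a theorem of Gu and Wu [13] now settles the even union problem for all $n$. Frankl and Wang conjectured that their bounds hold for arbitrary sets of given diameter. The related diversity problem for intersecting families of $k$-sets is solved for $n\ge\max(4k,6000)$ [20].

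**Stability in the cube.** Frankl [8] determined the largest sets of given diameter not contained in an extremal set, and Wu, Li, Feng, Liu and Yu [19] took the next step. Keevash and Long [16] proved stability for Katona's theorem, and for Harper's theorem when the vertex boundary is within a factor $1+O(1/n)$ of optimal. Chang, Frankl and Wang [5] proved linear stability for Katona's theorem with constant $(n-1)/(n-2d-1)$. These results concern nearly extremal sets.

**Stability of the Complete Intersection Theorem.** Ellis, Keller and Lifshitz [7] proved sharp stability for each *fixed* $t$ and $k/n$ bounded away from $1/2$, confirming a conjecture of Friedgut [11]. Results of Hilton–Milner type, such as [2, 18], allow $t$ to grow but give stability in the range where the star ($r=0$) is extremal. We know of no earlier stability theorem that is uniform in $t$ beyond that range.

### New results

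Unless stated otherwise, $c$ and $C$ denote positive absolute constants that may change from line to line.

**Theorem 1 (inverse theorem).** Let $1\le d<n/2$, $\lambda=d/(n-d)$ and $0<\varepsilon\le1$. Suppose that $A,A'\subseteq Q_n$ each have at least $\varepsilon b(d)$ points, and that $|x-y|\le2d$ for all $x\in A$, $y\in A'$. Then there is a point $a$ such that both $G=A$ and $G=A'$ satisfy the following.

(a) For every real $j>0$,
$$\#\{x\in G:|x-a|\ge d+j\}\le C\varepsilon^{-C}\lambda^{j/40}\,b(d).$$

(b) If $\varepsilon=1-\delta\ge1/2$, then
$$|G\setminus B(a,d)|\le C\sqrt{\delta+\eta}\;b(d),\qquad \eta=\exp\!\big(-\tfrac1{12}(1-2d/n)^2\sqrt{nd}\,\big).$$

The hypothesis says that $A$ and the antipodal image of $A'$ are at distance at least $n-2d$. So the theorem describes pairs that come within any constant factor of Harper's concentration bound. The square root in (b) is optimal (Section 7). The next statement has no assumption on size.

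**Corollary 2 (centre theorem).** Let $1\le d<n/2$. Every $F\subseteq Q_n$ of diameter at most $2d$ has a centre $a$ such that, for all $j>0$,
$$\#\{x\in F:|x-a|\ge d+j\}\le C\Big(\frac d{n-d}\Big)^{cj}b(d).$$

**Theorem 3 (kernel theorem).** For each integer $s\ge0$ there is $C_s$ with the following property. Let $d>s$, $n\ge C_sd$ and $u\in\{2d,2d+1\}$. If $F\subseteq Q_n$ has diameter at most $u$, then some $S\subseteq Q_n$ of diameter at most $u-2(d-s)$ satisfies
$$|F\setminus N_{d-s}(S)|\le C_s\binom n{d-s-1}.$$

Let $\kappa_{2d}(F)$ be the minimum of $|F\setminus D|$ over balls $D$ of radius $d$. Let $\kappa_{2d+1}(F)$ be the minimum over double balls of radius $d$, in any direction.

**Theorem 4 (the Frankl–Wang conjecture).** There is an absolute constant $C_0$ such that, for $d\ge1$, $n\ge C_0d$ and $F\subseteq Q_n$,
$$\operatorname{diam}F\le2d\ \Rightarrow\ \kappa_{2d}(F)\le\binom{n-2}{d-1},\qquad \operatorname{diam}F\le2d+1\ \Rightarrow\ \kappa_{2d+1}(F)\le2\binom{n-3}{d-1}.$$

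The bounds are attained by $\{x:|x\setminus[2]|\le d-1\}$ and $\{x:|x\setminus[3]|\le d-1\}$; see [9].

**Theorem 5 (stability for all $t$).** For all $\zeta,\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, $1\le t\le k$, $2k-t<n$ and $k-t\le(\frac12-\zeta)n$. If $F\subseteq\binom{[n]}k$ is $t$-intersecting and $|F|\ge(1-\delta)\mathrm{AK}(n,k,t)$, then some Frankl family $G$ satisfies
$$|F\triangle G|\le\varepsilon\,\mathrm{AK}(n,k,t).$$

Here $\delta$ and $n_0$ do not depend on $t$. Some restriction on $k-t$ is necessary: for $t=1$ and $n=2k$, any choice of one set from each complementary pair is extremal.

## 2. Finding the centre

Let $\mathbb P_{a,p}$ and $\mathbb E_{a,p}$ refer to the random point $x$ obtained by flipping each coordinate of $a$ independently with probability $p$. Put $p_\theta=1/(1+e^\theta)$. For a 1-Lipschitz function $f:Q_n\to\mathbb R$, define $f^*(x)=n-f(\bar x)$ and
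$$Z_f(\theta)=(1+e^{-\theta})^{-n}\sum_xe^{-\theta f(x)}=\mathbb E_{a,p_\theta}\,e^{\theta(|x-a|-f(x))}.\tag{1}$$
The second equality holds for every $a$.

Call $g$ *$a$-monotone* if $0\le g(y)-g(x)\le2$ whenever $y$ is a neighbour of $x$ farther from $a$. The function $|x-a|-f(x)$ is $a$-monotone. For such $g$, the mean $\mathbb E_{a,r}g$ is nondecreasing in $r$.

We start with a version of the usual bounded-differences argument.

**Lemma 6.** Let $g$ be $a$-monotone, $\theta>0$, $0\le\beta\le\frac12$, and $\frac12+\frac\beta2\min(\theta,1)\le r\le1$. Then
$$\mathbb E_{a,p_\theta}e^{(1+\beta)\theta g}\le\exp\big((1+\beta)\theta\,\mathbb E_{a,r}g\big).$$

*Proof.* Put $p=p_\theta$ and $v=(1+\beta)\theta$. Then
$$\log(1-p+pe^{2v})=v+\log\frac{\cosh(v-\theta/2)}{\cosh(\theta/2)}\le v+\beta\theta\min(\theta,1)\le2vr.$$
By convexity, $\log(1-p+pe^{vz})\le vrz$ for $0\le z\le2$. This is the case $n=1$. Averaging over a coordinate preserves $a$-monotonicity in the others, so we may apply this case to each coordinate in turn. ∎

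With $\beta=0$ and $r=1/2$, the lemma gives $Z_f(\theta)\le1$ whenever $f$ has mean $n/2$ under the uniform measure. The key step is a converse. It combines Herbst's differential identity with one sweep of the Gibbs sampler. The principle that a small entropy gap forces near-product structure appears in Austin's work [3]; here we need an error independent of $n$.

**Lemma 7.** Let $f$ be 1-Lipschitz with mean $n/2$, and suppose $Z_f(\theta)\ge e^{-\theta s}$ for some $\theta>0$. Put $\theta_0=\min(\theta,1)$ and $r=\frac12-\theta_0/10$. Then some $a\in Q_n$ satisfies $\mathbb E_{a,r}f\le rn+6s$.

*Proof.* For $\beta>0$, let $\nu$ be the probability measure proportional to $e^{-\beta f}$. Put $p=p_\beta$ and $S(\beta)=-\beta^{-1}\log Z_f(\beta)$. Let $H$ denote entropy and $h$ binary entropy, with natural logarithms. Differentiation gives
$$\mathbb E_\nu f-pn=S+\beta S',\qquad \Delta:=H(\nu)-nh(p)=\beta^2S'.\tag{2}$$

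Since $f$ is 1-Lipschitz, under $\nu$ each value of a coordinate has conditional probability at least $p$ given all the other coordinates. Let $X\sim\nu$. Let $a_i=a_i(X_{i+1},\dots,X_n)$ be a most likely value of $X_i$ given the later coordinates, and let $\pi_i\in[p,\frac12]$ be the conditional probability of the other value.

The chain rule gives $H(\nu)=\sum_i\mathbb Eh(\pi_i)$. By concavity of $h$ and the inequality $\log2-h(p)\ge2(\frac12-p)^2$,
$$\Delta\ge(1-2p)\sum_i(\mathbb E\pi_i-p)\ge0.\tag{3}$$

Take independent uniform variables $U_1,\dots,U_n\in[0,1]$, independent of $X$. For $i=1,\dots,n$ in order, put
$$r_i=\nu\big(x_i\ne a_i\,\big|\,x_{<i}=Y_{<i},\ x_{>i}=X_{>i}\big)\ge p,$$
and define bits $Y_i,Y_i'$ by
$$Y_i\ne a_i\iff U_i\le r_i,\qquad Y_i'\ne a_i\iff U_i\le p.$$
Each step resamples one coordinate from its conditional law, so $(Y_{\le i},X_{>i})\sim\nu$ for every $i$. Hence $Y\sim\nu$. Also $\mathbb Er_i=\mathbb E\pi_i$, because $a_i$ depends only on $X_{>i}$. By (3),
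$$\mathbb E|Y-Y'|=\sum_i(\mathbb E\pi_i-p)\le\frac{\Delta}{1-2p}.$$
Given $X$, the point $Y'$ has law exactly $\mathbb P_{a(X),p}$. Since $f$ is 1-Lipschitz and $1-2p=\tanh(\beta/2)$, some fixed $a$ satisfies
$$\mathbb E_{a,p}f-pn\le S+\beta S'\Big(1+\frac\beta{\tanh(\beta/2)}\Big).\tag{4}$$

It remains to choose $\beta$. By (2) and (3), $S$ is nondecreasing. Moreover $S(0+)=0$ and $S(\theta)\le s$. So some $\beta\in[\theta_0/2,\theta_0]$ has $\beta S'(\beta)\le s/\log2$. For this $\beta$, the right side of (4) is at most $s(1+3.2/\log2)\le6s$. Finally, $p\le\frac12-\frac12\tanh(\theta_0/4)\le r$, and $\mathbb E_{a,p}f-pn$ is nonincreasing in $p$. ∎

From now on $\alpha=1/40$.

**Proposition 8.** Let $f$ be 1-Lipschitz, $\theta>0$ and $L\ge0$. Suppose $Z_f(\theta),Z_{f^*}(\theta)\ge e^{-L}$. Then there is a point $a$ such that both $g=|x-a|-f$ and $g=|x-a|-f^*$ satisfy, for every $\tau\in[\theta,2\theta]$,
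$$\mathbb E_{a,p_\tau}e^{(1+2\alpha)\tau g}\le e^{CL},\tag{5}$$
$$\mathbb E_{a,p_\tau}\big[(e^{(1+\alpha)\tau g}-1)\mathbf 1_{g\ge1}\big]\le C\sqrt L\qquad\text{if }L\le2.\tag{6}$$

*Proof.* Put $s=L/\theta$, $\theta_0=\min(\theta,1)$, $\gamma=\theta_0/10$ and $r_\pm=\frac12\pm\gamma$. The means of $f$ and $f^*$ are $n/2+m$ and $n/2-m$ for some $m$. Lemma 6 with $\beta=0$ gives $|m|\le s$. Applying Lemma 7 to $f-m$ and $f^*+m$, with $2s$ in place of $s$, we obtain $a,a'$ with
$$\mathbb E_{a,r_-}f\le r_-n+13s,\qquad\mathbb E_{a',r_+}f\ge r_+n-13s.$$
These two measures can be coupled coordinatewise at expected distance $2\gamma(n-|a-a'|)$. Therefore $2\gamma|a-a'|\le26s$. Coupling $\mathbb P_{a,r_+}$ with $\mathbb P_{a',r_+}$ now gives $\mathbb E_{a,r_+}f\ge r_+n-39s$.

By monotonicity, $M(r)=\mathbb E_{a,r}g$ satisfies
$$|M(r)|\le39s\qquad(r_-\le r\le r_+)$$
for $g=|x-a|-f$. The other function is $-g(\bar x)$, so it satisfies the same bound. Lemma 6 applies with $\tau$ in place of $\theta$, with $\beta=2\alpha$, and with any $r\ge\frac12+\frac\gamma2$. This proves (5).

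Now suppose $L\le2$. Let $D_ig\in[0,2]$ be the increment of $g$ in direction $i$, away from $a$. The Efron–Stein inequality gives
$$\operatorname{Var}_{a,r}g\le r(1-r)\sum_i\mathbb E_{a,r}(D_ig)^2\le\tfrac12\sum_i\mathbb E_{a,r}D_ig=\tfrac12M'(r).$$
Choose $r\in[\frac12+\frac\gamma2,r_+]$ with $M'(r)\le156s/\gamma$. As $s\le2/\theta_0$, we get $\mathbb E_{a,r}g^2\le Cs/\theta_0$.

The function $v=\max(g-\frac1{50},0)$ is $a$-monotone, and $v\le\min(|g|,13g^2)$. Use the first bound when $\theta\le1$ and the second when $\theta>1$. In both cases $\theta\,\mathbb E_{a,r}v\le C\sqrt L$. Lemma 6 then gives
$$\mathbb E_{a,p_\tau}\big(e^{(1+2\alpha)\tau v}-1\big)\le C\sqrt L.$$
Since $v\ge0$ everywhere and $(1+2\alpha)v\ge(1+\alpha)g$ where $g\ge1$, this proves (6). ∎

## 3. Proof of Theorem 1 and Corollary 2

Put $p=d/n$ and $\tau=\log(1/\lambda)$, so that $p=p_\tau$. We first convert probabilities into counts, losing only an absolute constant.

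**Lemma 9.** Suppose $d\ge1$ and $n-2d\ge\sqrt n$. Let $f$ be 1-Lipschitz, $a\in Q_n$ and $g=|x-a|-f$. For every integer $j\ge1$,
$$\#\{x:f(x)\le d,\ |x-a|=d+j\}\le C\min(\tau,1)\,b(d)\,e^{(1+\alpha)\tau j}\,\mathbb P_{a,p}(g\ge j).$$

*Proof.* Let $X$ be binomial with mean $m$ and variance $\sigma^2\ge\frac12$. For $i\ge m$, we have $\mathbb P(X=i+1)/\mathbb P(X=i)\ge1-(i+1-m)/\sigma^2$. So, starting from any $k\ge m$, the probabilities stay within a factor $2$ for $c\min(\sigma,\sigma^2/(k-m+1))$ steps. Thus
$$\mathbb P(X=k)\le C\Big(\frac1\sigma+\frac{k-m}{\sigma^2}\Big)\mathbb P(X\ge k).\tag{7}$$
For $\mathrm{Bin}(n,\frac12)$ and $k=n-d$, this gives $\binom nd\le C\min(\tau,1)b(d)$.

Now take $X\sim\mathrm{Bin}(n,p)$, and let $K$ be the number to be bounded. We may assume $d+j\le n$. Each of the $K$ points has $g\ge j$, and the density of $\{g\ge j\}$ in the spheres about $a$ is nondecreasing with the radius. Hence
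$$K\le\binom n{d+j}\frac{\mathbb P_{a,p}(g\ge j)}{\mathbb P(X\ge d+j)}=\binom nde^{\tau j}\,\frac{\mathbb P(X=d+j)}{\mathbb P(X=d)\,\mathbb P(X\ge d+j)}\,\mathbb P_{a,p}(g\ge j).$$
By (7) and $\mathbb P(X=d)\ge c/\sqrt d$, the last fraction is at most $C(1+j/\sqrt d)$. Our assumptions imply $\tau\sqrt d\ge c$, so this is at most $Ce^{\alpha\tau j}$. ∎

*Proof of Theorem 1.* Suppose first that $n-2d<\sqrt n$. Then $b(d)\ge c2^n$, $\eta\ge c$ and $\tau\le4/\sqrt n$. Part (b) is trivial. Part (a) holds for any $a$, since by Hoeffding's inequality at most $C2^ne^{-j/\sqrt n}$ points have $|x-a|\ge d+j$. So assume $n-2d\ge\sqrt n$.

Harper's theorem [14] says that, for given $|G|$, the size of $N_1(G)$ is minimised by a set lying between two consecutive concentric balls. With the local LYM inequality, this gives $|N_1(G)|\ge\Phi(|G|)$, where $\Phi$ is the piecewise linear function with $\Phi(0)=0$ and $\Phi(b(r))=b(r+1)$ for $r\ge0$. Its slopes are nonnegative and decreasing, so $\Phi(\varepsilon b(r))\ge\varepsilon b(r+1)$. Consequently
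$$|N_{r-d}(G)|\ge\varepsilon b(r)\qquad(r\ge d,\ G\in\{A,A'\}).$$

Let $f(x)=d+\operatorname{dist}(x,A)$. Then $f=d$ on $A$, and the distance hypothesis gives $f^*\le d$ on $A'$. So each sublevel set of $f$ or $f^*$ is at least $\varepsilon$ times as large as the corresponding sublevel set of $\max(d,|x|)$. With $\theta=\tau/2$, it follows that
$$Z_f(\theta),\,Z_{f^*}(\theta)\ \ge\ \varepsilon\,\mathbb P(\mathrm{Bin}(n,p_\theta)\ge d)\ \ge\ \varepsilon\max(\tfrac12,1-\eta).$$
The bound $\frac12$ holds because $p_\theta\ge p$ and $d$ is the median of $\mathrm{Bin}(n,p)$. The bound $1-\eta$ is Chernoff's inequality, since $p_\theta\ge\sqrt{p/2}$ and $p/p_\theta=p+\sqrt{p(1-p)}\le p+\frac12$.

Apply Proposition 8 with $e^{-L}=\varepsilon\max(\frac12,1-\eta)$. By Lemma 9, (5) and Markov's inequality, at most $C\min(\tau,1)e^{CL}e^{-\alpha\tau j}b(d)$ points of $G$ lie at distance exactly $d+j$ from $a$. Summing the geometric series proves (a).

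For (b), we have $L\le\min(2,2\delta+2\eta)$. For $g\ge1$,
$$\min(\tau,1)\sum_{1\le j\le g}e^{(1+\alpha)\tau j}\le C\big(e^{(1+\alpha)\tau g}-1\big).$$
Sum Lemma 9 over $j\ge1$ and use (6). ∎

*Proof of Corollary 2.* For nonempty $F$, take $A=A'=F$ and $\varepsilon=|F|/b(d)$, which is at most $1$ by Kleitman's theorem. The count is at most $\min(\varepsilon,C\varepsilon^{-C}\lambda^{j/40})\,b(d)$. A weighted geometric mean of the two terms eliminates $\varepsilon$. ∎

## 4. Proof of Theorem 3

Once the centre is known, we can adapt the method of Dinur and Friedgut [6]. Write $\mu_r=\mathbb P_{\emptyset,r}$. We use two standard facts about an up-set $U$.

* **Friedgut's junta theorem** [10], with Russo's formula. If $r\in[\frac14,\frac13]$ and $\frac{d}{dr}\mu_r(U)\le K$, then $U$ is within $\mu_r$-measure $\xi$ of a family depending on $O_{K,\xi}(1)$ coordinates.
* If $\mu_r(U)\le r^m$ and $p\le r$, then $\mu_p(U)\le p^m$ [12, Chapter 2].

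Implied constants in this section depend only on $s$. Put $T=\binom n{d-s-1}$. Apply Corollary 2 with $d+1$ in place of $d$, and translate the centre to $\emptyset$. Since $b(d+1)=O((n/d)^{s+2}T)$, there is an integer $R=R(s)$ such that only $O(T)$ members of $F$ have size greater than $d+R$. Only $O(T)$ have size less than $d-s$.

Put $m=R+s+1$ and $\xi=3^{-2m-1}$. For each of the $m$ values $k\in[d-s,d+R]$, let $U_k$ be the up-set generated by the $k$-element members of $F$. For some $r\in[\frac14,\frac13]$, the derivative of $\sum_k\mu_r(U_k)$ is at most $12m$. So there is a set $J$ of size $O(1)$ such that each $U_k$ is within $\mu_r$-measure $4^{-2m}\xi$ of a family depending only on $J$.

Discard the $O(T)$ members with fewer than $d-s$ elements outside $J$. Each remaining member $x$ has a *type* $(Z,k)=(x\cap J,|x|)$, where $|Z|\le k-d+s<m$. There are $O(1)$ types. Call a type *heavy* if $\mathbb P(X\cup Z\in U_k)\ge1-\xi$ for $X\sim\mu_r$.

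**Types that are not heavy have $O(T)$ members.** For $Y\subseteq J$, let
$$V_Y=\{X\subseteq[n]\setminus J:X\cup Y\in U_k\},\qquad\varphi(Y)=\mu_r(V_Y).$$
The function $\varphi$ is increasing. If $(Z,k)$ is not heavy, then
$$4^{-2m}\xi\ \ge\ \mathbb E_{\mu_r}\big[\varphi(1-\varphi)\big]\ \ge\ r^{|Z|}\varphi(Z)\,\xi.$$
Hence $\varphi(Z)\le r^m$. Put $\ell=k-|Z|$ and $p=\ell/(n-|J|)$; then $p\le r$ if $C_s$ is large. The density of $V_Z$ among $\ell$-sets is at most $2\mu_p(V_Z)\le2p^m$. So the type has at most $2p^m\binom n\ell=O(T)$ members.

**Heavy types give the kernel.** Let $(Z,k)$ and $(Z',k')$ be heavy, possibly equal. Couple $X,X'\sim\mu_r$ so that they are disjoint, independently over coordinates. Both avoid $Z\cup Z'$ with probability at least $3^{-2m}>2\xi$. For some such outcome, $F$ therefore has members $x\subseteq X\cup Z$ and $x'\subseteq X'\cup Z'$ of sizes $k$ and $k'$. As $x\cap x'\subseteq Z\cap Z'$,
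$$u\ge k+k'-2|Z\cap Z'|=|Z\triangle Z'|+(k-|Z|)+(k'-|Z'|).$$
It follows that
$$S=\bigcup_{(Z,k)\text{ heavy}}B(Z,\,k-|Z|-d+s)$$
has diameter at most $u-2(d-s)$. Every member of heavy type lies in $N_{d-s}(S)$. ∎

Note that $S$ lies within distance $R+s$ of the centre supplied by Corollary 2.

## 5. Proof of Theorem 4

It suffices to prove the odd case. Indeed, if $F$ has diameter at most $2d$, then $F\times\{0,1\}\subseteq Q_{n+1}$ has diameter at most $2d+1$. The two sections of a double ball in $Q_{n+1}$ are either two copies of one ball of radius $d$, or the union and intersection of two such balls. Hence $\kappa_{2d+1}(F\times\{0,1\})=2\kappa_{2d}(F)$.

We first classify the possible kernels. Say that an edge $\{a,a'\}$ *misses* the points outside $N_1(\{a,a'\})$.

**Lemma 10.** Let $n\ge4$, and let $S\subseteq Q_n$ have diameter at most $3$ and $\kappa_3(S)\ge2$. Then $S$ lies in a 4-dimensional subcube $Q$, and:

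1. $S$ contains exactly one point of each antipodal pair of $Q$;
2. every point of $Q\setminus S$ has a neighbour in $S$;
3. for each $z\in S$, some edge of $Q$ misses $z$ and exactly one other point of $S$.

*Proof.* Write $x+e_i$ for $x$ with coordinate $i$ flipped. The parity classes $S_0,S_1$ of $S$ have diameter at most $2$. Each is either a *star*, consisting of neighbours of one centre, or a *tetrahedron*, that is, a parity class of a 3-cube. To see this, translate one point to $\emptyset$; the others then form an intersecting graph.

Suppose $S_0$ is a tetrahedron in a 3-cube $K$. Each point of $S_1$ lies in $K$ or equals $z+e_i$, with $z\in S_0$ and $i$ a direction outside $K$. If two such directions occur, then the diameter bound on $S_1$ forces all of $S_1$ to be adjacent to a single $z\in S_0$. An edge of $K$ at $z$ then misses only one point of $S$, a contradiction. So $S$ lies in a 4-cube.

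Suppose instead that $S_h=\{c_h+e_i:i\in I_h\}$ for $h=0,1$. Both classes are nonempty. Choose the centres as close as possible, and let $D$ be the set of coordinates where they differ. Then $|D|\in\{3,5\}$.

* If $|D|=5$, then $I_0,I_1$ are disjoint subsets of $D$. One of them, say $I_1$, lies in a pair $\{i,j\}\subset D$. Then $c_1+e_i+e_j$ is a closer centre, a contradiction.
* If $|D|=3$ and $I_1\subseteq D$, then an edge $\{c_0,c_0+e_i\}$ with $i\in D$ misses at most one point. The case $I_0\subseteq D$ is symmetric. Otherwise the diameter bound forces $I_0\setminus D=I_1\setminus D$ to be a single element, and $S$ lies in a 4-cube.

Thus $S$ lies in a 4-cube $Q$ and contains no antipodal pair of $Q$. We claim that, for every $S'\subseteq S$ with $|S'|\le7$, some edge of $Q$ misses at most one point of $S'$.

Enlarge $S'$ within $Q$, avoiding antipodal pairs, until its parity classes have sizes 3 and 4. The class of size 3 is a star and also extends to a tetrahedron. Hence $S'$ is contained in the union of a star, with centre $v\in Q$, and a tetrahedron $T\subset Q$ of the same parity as $v$. The point $v$ has a neighbour $a$ in the 3-cube spanned by $T$, and $a$ is adjacent to three points of $T$. The edge $\{v,a\}$ proves the claim.

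The claim gives $|S|=8$, which is (1). Applied to $S\setminus\{z\}$, it gives (3). If (2) failed at a point with antipode $v$ in $Q$, then $S$ would contain $B(v,1)\cap Q$. Its other three points would be at distance 2 from $v$, and any two of them would be adjacent to a common neighbour of $v$. This would give $\kappa_3(S)\le1$. ∎

The lemma proves the odd case for $d=1$. Let $d\ge2$ and put
$$\ell=d-1,\qquad N=n-4,\qquad M=\binom N\ell,\qquad P=N/\ell.$$
We may assume that $P$ exceeds any given absolute constant. Suppose that $F$ has diameter at most $2d+1$ and $\kappa_{2d+1}(F)\ge2\binom{n-3}\ell$. We show that equality holds.

Theorem 3 with $s=1$ gives a set $S$ of diameter at most $3$ such that
$$E=F\setminus N_\ell(S)\quad\text{has size }\beta M,\qquad\beta=O(1/P).$$
If $\kappa_3(S)\le1$, then $\kappa_{2d+1}(F)\le b(\ell)+|E|=(1+O(1/P))M$, a contradiction. So Lemma 10 applies.

Choose coordinates so that $Q=Q_4\times\{\emptyset\}$ and the origin lies in $S$. Write points as $(z,Y)$, with $z\in Q_4$ and $Y\subseteq[N]$. By part (2) of the lemma,
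$$N_\ell(S)=\{(z,Y):|Y|\le\ell-1\}\cup\{(z,Y):z\in S,\ |Y|=\ell\}.$$

For $z\in S$, let $\mathcal A_z=\{X\in\binom{[N]}\ell:(z,X)\in F\}$. Take the edge given by part (3) and its double ball of radius $d$. The points of $N_\ell(S)$ outside this double ball are:

* the $\ell$-sets over the two missed points of $S$, one of which is $z$;
* the $(\ell-1)$-sets over the two points of $Q$ at distance 3 from the edge.

Their number is $2\binom N\ell+2\binom N{\ell-1}=2\binom{n-3}\ell$. Therefore
$$\kappa_{2d+1}(F)\le2\binom{n-3}\ell-(M-|\mathcal A_z|)+|E|.\tag{8}$$
It remains to prove that $E$ is empty. Suppose $\beta>0$. By (8), every $\mathcal A_z$ has density at least $1-\beta$.

**Points of $E$ near the origin.** Let $(z,Y)\in E$. If $z\notin S$, then $|Y|\ge\ell$; let $z'\in S$ be the antipode of $z$ in $Q$. If $z\in S$, then $|Y|\ge\ell+1$; let $z'\in S$ be a fixed neighbour of that antipode. In both cases $Y$ meets every member of $\mathcal A_{z'}$, since otherwise $F$ has two points at distance at least $2d+2$. Also $|Y|\le3d\le N/2$, since $\mathcal A_{z'}$ is nonempty.

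The Kruskal–Katona theorem, in the form of Bollobás and Thomason [4], says that a family of $h$-sets whose $\ell$-shadow has density at most $\beta$ has density at most $\beta^{h/\ell}$. Apply this to the complements of the sets $Y$, for fixed $z$ and $|Y|$. Their $\ell$-shadow avoids $\mathcal A_{z'}$, so their density is at most $\beta^{P/2}$. Hence, for every integer $j\ge0$,
$$\#\{(z,Y)\in E:|Y|\le\ell+j\}\le32\,\beta^{P/2}P^jM.\tag{9}$$

**Points far from the origin.** The origin is within bounded distance of the centre used in Section 4, and $b(d+1)=O(P^2M)$. Corollary 2 gives absolute constants $C_1,c_1>0$ such that, for all $j\ge0$,
$$\#\{(z,Y)\in F:|Y|>\ell+j\}\le P^{C_1-c_1j}M.\tag{10}$$

Take $j=\lceil(C_1+2\log_P(1/\beta))/c_1\rceil$. Since $\beta\le P^{-1/2}$, we have $P^j\le\beta^{-C_2}$ for an absolute constant $C_2$. Adding (9) and (10) gives
$$\beta\le32\beta^{P/2-C_2}+\beta^2,$$
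which is false for large $P$. So $E=\emptyset$, and (8) completes the proof. ∎

## 6. Proof of Theorem 5

Put $d=k-t$. The case $d=0$ is trivial. Every nonempty section $B(a,d)\cap\binom{[n]}k$ lies in a Frankl family: if $|a|-t$ is odd, delete one element of $a$. Frankl families have size at most $\mathrm{AK}=\mathrm{AK}(n,k,t)$. So it suffices to consider a sequence of instances with $n\to\infty$ and $|F|\ge(1-o(1))\mathrm{AK}$, and to find, along a subsequence, centres $a$ with
$$|F\setminus B(a,d)|=o(\mathrm{AK}).$$

Complementation preserves $d$ and replaces $t$ by $n-2k+t\ge1$, so assume $k\le n/2$. Put $p=d/n$ and $\lambda=e^{-\tau}=d/(n-d)$. Constants in this section may depend on $\zeta$. In particular $\lambda\le1-c$ and $b(d)=O(\binom nd)$. After passing to a subsequence, one of three cases holds.

**Case 1: $tp$ is bounded and $p$ is bounded away from $0$.** We may take $t$ constant, and then $k/n$ is bounded away from $0$ and $1/2$. In this range, the stability theorem of [7] says that a $t$-intersecting family of size $\mathrm{AK}-o(\binom nk)$ has $o(\binom nk)$ members outside some Frankl family. As $\mathrm{AK}\ge\binom{n-t}{k-t}=\Omega(\binom nk)$, we are done.

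**Case 2: $tp$ is bounded and $p\to0$.** Here $\mathrm{AK}\ge\binom{n-t}d\ge(1-2p)^t\binom nd=\Omega(b(d))$. Apply Corollary 2 with $j=1$.

**Case 3: $tp\to\infty$.** Now $F$ is much smaller than a ball. We show that its distance function nevertheless has an almost extremal exponential moment. Put
$$m_0=\frac t{1-2p}\le\frac n2,\qquad\sigma^2=m_0\Big(1-\frac{m_0}n\Big)p(1-p),\qquad W=\frac1{\sigma\sqrt{2\pi}}\binom nd.$$
Then $\sigma^2\asymp m_0p\to\infty$ and $d\ge\sigma^2$.

Let $c_0\le\alpha$ be an admissible exponent in Corollary 2, and define $w$ by $\lambda^{c_0w}=\sigma^{-2}$. Then $w=O(\log\sigma)$ and $\lambda^{-w}=\sigma^{O(1)}$. Uniformly for integers $|j|\le w$,
$$\binom n{d+j}=(1+o(1))\lambda^{-j}\binom nd.$$

*Step 1: sections of spheres.* For $|a|=m$, let $\Omega_j=\{x\in\binom{[n]}k:|x-a|=d+j\}$. A member arises by flipping $i=(m-t+j)/2$ coordinates inside $a$ and $d+j-i$ outside. So $\Omega_j$ is empty unless $j\equiv m-t\pmod2$, and
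$$|\Omega_j|=\binom n{d+j}\mathbb P(H=i),$$
where $H$ is the size of the intersection of $a$ with a random $(d+j)$-set. We have
$$i-\mathbb EH=\tfrac12(1-2p)(m-m_0)+O(w).$$

If $|m-m_0|\le\sigma^{4/3}$, then $\operatorname{Var}H\sim\sigma^2$. The local limit theorem for the hypergeometric distribution gives
$$|\Omega_j|\le(1+o(1))\lambda^{-j}W\qquad(|j|\le w).\tag{11}$$
It gives asymptotic equality when $|m-m_0|\le1$ and $j$ has the right parity. Choosing such an $m$ with $m\equiv t\pmod2$, and summing over even $j\in[-w,0]$, we obtain
$$\mathrm{AK}\ge(1-o(1))\frac W{1-\lambda^2}.\tag{12}$$

If $|m-m_0|>\sigma^{4/3}$, then $\mathbb EH=O(\sigma^2+|m-m_0|)$. Chernoff's inequality gives $\mathbb P(H=i)\le2e^{-c\sigma^{2/3}}$, so $\sum_{|j|\le w}|\Omega_j|=o(W)$.

Call $a$ *good* if $|F\setminus B(a,d+w)|=O(\sigma^{-2}b(d))$; this quantity is $o(W)$. Corollary 2 supplies a good centre. Only $O(\lambda^w\binom nd)=o(W)$ points are at distance less than $d-w$ from any point. So, by (12), every good centre satisfies $|m-m_0|\le\sigma^{4/3}$.

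*Step 2: comparison with a product measure.* Put
$$\theta=\tau-\sigma^{-1/2},\qquad f(x)=d+\operatorname{dist}(x,F).$$
Then $p_\theta/p-1\asymp\sigma^{-1/2}$, and $e^{\theta j}\sim\lambda^{-j}$ uniformly for $|j|\le w$.

Let $a$ be good and $g=|x-a|-f$. The two numbers of flips defining $\Omega_j$ are $mp+O(\sigma^{4/3})$ and $(n-m)p+O(\sigma^{4/3})$. Both $mp$ and $(n-m)p$ are at least $c\sigma^2$. By Chebyshev's inequality, under $\mathbb P_{a,p_\theta}$ the numbers of flips inside and outside $a$ exceed these two numbers with probability $1-o(1)$.

On that event, retain random subsets of the flips of the required sizes. This produces a uniform point $y\in\Omega_j$ with $g(x)\ge g(y)$, and $g(y)=j$ if $y\in F$. Together with (11), this gives, uniformly for $|j|\le w$,
$$|F\cap\Omega_j|\le(1+o(1))\,We^{\theta j}\,\mathbb P_{a,p_\theta}(g\ge j).\tag{13}$$

*Step 3: improving the centre.* The sum of $e^{\theta j}$ over $j\le g$ of one parity is at most $e^{\theta g}/(1-e^{-2\theta})$. Summing (13) and using (1), we get
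$$|F|\le o(W)+(1+o(1))\frac W{1-\lambda^2}\,Z_f(\theta).$$
By (12), $Z_f(\theta)\ge1-o(1)$. The diameter bound gives $f(x)+f(\bar x)\ge n$, so $f^*\le f$ and $Z_{f^*}(\theta)\ge Z_f(\theta)$.

Proposition 8 therefore applies with $L=o(1)$ and gives a new centre $a$. Since $\tau\in[\theta,2\theta]$, Lemma 9 and (5) show that
$$|F\setminus B(a,d+w)|=O(\lambda^{\alpha w}b(d)).$$
So the new centre is good, and (13) holds for it. Sum (13) over $1\le j\le w$, and use (6) at the parameter $\theta$:
$$|F\setminus B(a,d)|\le o(W)+CW\,\mathbb E_{a,p_\theta}\big[(e^{\theta g}-1)\mathbf 1_{g\ge1}\big]=o(W).$$
By (12), this is $o(\mathrm{AK})$. ∎

## 7. Sharpness and remaining questions

**The square root in Theorem 1(b).** Take $F=\{x:|x\setminus[2]|\le d-1\}$, with $d/n\to p\in(0,\frac12)$. Then $b(d)-|F|=\binom{n-2}d-\binom{n-2}{d-1}$ and $\kappa_{2d}(F)=\binom{n-2}{d-1}$. So
$$\delta\to(1-2p)^2,\qquad\kappa_{2d}(F)/b(d)\to p(1-2p),\qquad\eta\to0.$$
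Letting $p\uparrow\frac12$ shows that $\sqrt\delta$ cannot be replaced by $o(\sqrt\delta)$. We do not know whether $\eta$ can be omitted whenever $n-2d\ge\sqrt n$.

**The constant in Theorem 4.** Our $C_0$ is large, and we have not tried to compute it. It must be at least $3+\sqrt7\approx5.65$.

To see this, let $T\subset Q_3$ be a tetrahedron, $S=T\times Q_2\subset Q_5\subset Q_n$, and $F=N_{d-2}(S)$. This set has diameter at most $2d$. It is down-closed in the last $n-5$ coordinates, so some optimal centre lies in $Q_5$. Put $c_i=\binom{n-5}{d-i}$. The overflow is $9c_2+6c_3+c_4$ for a centre in $S$, and $7c_2+6c_3+c_4$ for a centre in $Q_5\setminus S$. Hence
$$\kappa_{2d}(F)-\binom{n-2}{d-1}=4c_2+3c_3-c_1.$$
This is positive for large $d$ if $n/d$ tends to a limit in $(2,3+\sqrt7)$. The exact threshold remains open.
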